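\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\rr}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\psl}{\widetilde{\rm PSL}_2(\mathbb R,\tau)}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Embedded minimal surfaces with finite total curvature in $\hr$ and
$\widetilde{\rm PSL}_2(\rr)$: a characterization without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
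Hauswirth, Menezes and Rodr\'\i guez characterized the complete minimal
surfaces of finite total curvature in $\hr$ by three properties:
properness, finite topology, and ends asymptotic to polygons at infinity.
We prove that for embedded surfaces the first property follows from the
other two, although complete embedded minimal disks in $\hr$ need not be
proper. The other two can also be weakened. A complete embedded minimal
surface in $\hr$ has finite total curvature if and only if its injectivity
radius is positive, its projection to $\hh$ has finitely many ideal limit
points, and its asymptotic boundary has empty interior at heights
$\pm\infty$. These conditions also imply properness and finite total
curvature in $\psl$. Both statements fail for immersed surfaces in $\hr$.
\end{abstract}

\section{Introduction}

The first nonflat complete minimal surfaces of finite total curvature in
$\hr$ were the Scherk graphs over ideal polygons of Collin and Rosenberg
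\cite{CR}. Hauswirth and Rosenberg \cite{HR} and Hauswirth, Nelli, Sa Earp
and Toubiana \cite{HNST} then showed that finite total curvature forces a
complete minimal surface to be proper, of finite topology, and polygonal at
infinity. Hauswirth, Menezes and Rodr\'\i guez \cite{HMR} proved the
converse, in $\psl$ as well. Sa Earp and Toubiana \cite{ET} obtained a
related criterion for stable ends. The characterization in \cite{HMR} is the
starting point of the recent study of embedded ends by Castro-Infantes and
Rodr\'\i guez \cite{CIR}.

We write $N$ for $\hr$ or $\psl$. In the model of Section~\ref{sec:model},
$N$ is the set $\hh\times\rr$, with projection $\pi:N\to\hh$ and height
function $t$. We compactify each factor and denote by $\partial_\infty M$
the set of limit points of a surface $M$ on the boundary of the product. An
\emph{admissible polygon} is a closed curve in this boundary made of
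finitely many complete geodesics, alternately in $\hh\times\{+\infty\}$ and
$\hh\times\{-\infty\}$, and of vertical lines joining their endpoints. In
\cite{HMR} an end $E$ is called \emph{asymptotic} to such a polygon
$\mathcal P$ if $\partial_\infty E\subset\mathcal P$ and, when $\mathcal P$
is not embedded, each sheet of $E$ at large positive or negative height is
asymptotic to the vertical plane over a single top or bottom edge.

\begin{theorem}[\cite{HMR}]\label{th:hmr}
A properly immersed minimal surface in $N$ with finite topology, whose ends
are asymptotic to admissible polygons, has finite total curvature. It may
have compact boundary.
\end{theorem}

Our aim is to remove properness. In $\rr^3$ a complete embedded minimal
surface is proper if it has finite topology (Colding and Minicozzi
\cite{CM}) or positive injectivity radius (Meeks and Rosenberg \cite{MR1}).
This is false in $\hr$: Rodr\'\i guez and Tinaglia \cite{RT} found complete
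embedded minimal disks that are not proper, and which even project into an
ideal polygon. We show that the following condition at infinity rules out
this behavior.

\begin{definition}\label{def:thin}
Let $\Lambda(M)\subset\partial_\infty\hh$ be the set of ideal limit points
of $\pi(M)$, and let
$C^\pm(M)=\{z\in\hh:(z,\pm\infty)\in\partial_\infty M\}$. We say that $M$ is
\emph{thin at infinity} if $\Lambda(M)$ is finite and the closed sets
$C^+(M)$, $C^-(M)$ have empty interior.
\end{definition}

A surface is thin at infinity as soon as $\partial_\infty M$ lies in a finite
union of admissible polygons. Throughout, surfaces are connected,
\emph{embedded} means injectively immersed, and \emph{finite total
curvature} means $\int|K|<\infty$. If $\partial M\neq\emptyset$,
\emph{positive injectivity radius} means that the injectivity radius has a
positive lower bound outside a compact subset of $M$.

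\begin{theorem}\label{th:main}
Let $M\subset N$ be a complete embedded minimal surface, possibly with
compact boundary, which has finite topology or, more generally, positive
injectivity radius. If $M$ is thin at infinity, then $M$ is proper, has
finite topology and has finite total curvature.
\end{theorem}

In $\hr$ this gives the following characterization.

\begin{theorem}\label{th:char}
For a complete embedded minimal surface $M\subset\hr$ the following are
equivalent:
\begin{enumerate}
\item $M$ has finite total curvature;
\item $M$ has finite topology and each end is asymptotic to an admissible
polygon;
\item $M$ has finite topology and is thin at infinity;
\item $M$ has positive injectivity radius and is thin at infinity.
\end{enumerate}
\end{theorem}

Since a compact boundary is allowed, Theorem~\ref{th:main} can be applied one
end at a time. We obtain an extension of Theorem~\ref{th:hmr}, and we can
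remove properness from two uniqueness theorems of \cite{HMR}.

\begin{corollary}\label{cor:ends}
Let $M\subset N$ be a complete immersed minimal surface of finite topology.
If each end is asymptotic to an admissible polygon and is either proper or
embedded, then $M$ has finite total curvature.
\end{corollary}

\begin{corollary}\label{cor:unique}
Let $M\subset\hr$ be a complete minimal surface of finite topology.
\begin{enumerate}
\item If $M$ has two ends, both embedded, and the asymptotic boundary of each
lies in that of a vertical plane, then $M$ is one of the horizontal catenoids
of \cite{MoR,P}.
\item If $M$ is an embedded disk asymptotic to an admissible polygon whose
projection is the boundary of a convex domain, then $M$ is a Scherk graph.
\end{enumerate}
\end{corollary}

\begin{remark}
Embeddedness and both parts of Definition~\ref{def:thin} are needed in
Theorem~\ref{th:main}. Each of the following complete, simply connected
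minimal surfaces in $\hr$ has infinite total curvature.
\begin{enumerate}
\item The universal cover of a horizontal catenoid is thin at infinity but
not embedded. If the catenoid is asymptotic to the planes over the geodesics
$ab$ and $cd$, its cover is asymptotic to the admissible polygon over the
closed path $abcdcba$. So properness cannot be deleted from
Theorem~\ref{th:hmr} for immersed surfaces.
\item The helicoidal-Scherk examples of \cite{RT} are embedded and
$\Lambda$ is finite, but $C^\pm$ have interior points.
\item A horizontal slice is embedded and $C^\pm=\emptyset$, but $\Lambda$ is
infinite.
\end{enumerate}
\end{remark}

The argument in \cite{HMR} rests on the Dragging Lemma, which needs
properness, so we proceed differently. Colding--Minicozzi theory gives a
curvature bound. If $M$ is not proper, it then accumulates on a lamination by
stable minimal surfaces. The main step, Claim~\ref{cl:key}, finds a leaf that
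is a vertical plane or a vertical graph. It compares the angle function of a
leaf with the distance to the next leaf, which is integrable on horizontal
slabs because an ideal polygon has finite area. Finally, $M$ cannot
accumulate on such a leaf. The passage to limit laminations follows
\cite{MR1}. The idea of playing the distance between nearby sheets against a
volume bound comes from the maximum principle at infinity in $\rr^3$
\cite{MR2}.

\medskip\noindent
{\bf Open problems.} We do not prove Theorem~\ref{th:main} with finite genus
in place of finite topology. Is it true in that generality? Can the
assumption on the injectivity radius be dropped when $M$ is proper? We do not
expect that it can be dropped for all embedded surfaces, because $\rr^3$
contains a complete bounded embedded minimal surface of infinite genus
\cite{TXY}. The converse of Theorem~\ref{th:main} in $\psl$ is not treated
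here.

\section{Preliminaries}

\subsection{The ambient space}\label{sec:model}

In polar coordinates $(r,\theta)$ about an origin of $\hh$, the metric of $N$
is
\[
dr^2+\sinh^2r\,d\theta^2+\bigl(dt-4\tau\sinh^2(r/2)\,d\theta\bigr)^2 .
\]
The case $\tau=0$ is $\hr$. The space $N$ is homogeneous, $\pi$ is a
Riemannian submersion, and $\xi=\partial_t$ is a unit Killing field. The
volume form is that of the product. The gradient and the Hessian of $t$ are
bounded. The \emph{vertical planes} $\pi^{-1}(\gamma)$, with $\gamma$ a
complete geodesic, are flat and minimal. By the maximum principle, a compact
minimal surface projects into the convex hull of the projection of its
boundary.

Let $\Sigma$ be a minimal surface with (local) unit normal $\eta$ and shape
operator $A$. Put $\nu=\la\eta,\xi\ra$ and $\xi^\top=\xi-\nu\eta$. Unless
stated otherwise, $\nabla$ and $\Delta$ are those of $\Sigma$. We have (see
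\cite{D})
\begin{equation}\label{eq:gauss}
K=\det A+\tau^2-(1+4\tau^2)\nu^2\leq\tau^2,\qquad
|\nabla\nu+A\xi^\top|=|\tau|\,|\xi^\top| .
\end{equation}
The Jacobi operator is $\JJ=\Delta+q$, where $q=|A|^2+{\rm Ric}(\eta,\eta)$,
and $\JJ\nu=0$. If $\nu\equiv0$, then $\Sigma$ lies in a vertical plane and
$q\equiv-1$. By Kato's inequality, $\JJ|\nu|$ is a nonnegative measure. If
this measure vanishes, then $|\nu|$ is a nonnegative Jacobi function, so
$\nu$ vanishes either everywhere or nowhere.

Let $d$ be the distance in $\hh$ to a point or to a geodesic, viewed as a
function on $N$. Its level curves have curvature $\kappa=\coth d$ or
$\kappa=\tanh d$, respectively. If $Y$ is a horizontal unit field tangent to
the level sets of $d$, then
\begin{equation}\label{eq:dist}
|\nabla d|^2=\la\eta,Y\ra^2+\nu^2,\qquad
\Delta d=\kappa\bigl(1-\la\eta,Y\ra^2\bigr)\pm2\tau\la\eta,Y\ra\nu ,
\end{equation}
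where the sign depends on the choice of $Y$.

\subsection{Embedded minimal disks and laminations}

Let $M\subset N$ be a complete embedded minimal surface with compact boundary
and positive injectivity radius. There are a compact set $M_0\subset M$ and
positive constants $r_0,\varepsilon_0,C_0$ with the following properties.
\begin{itemize}
\item[(D1)] For $p\in M\setminus M_0$, the closure $D(p)$ of the component of
$M\cap B_N(p,r_0)$ through $p$ is a compact disk with boundary in
$\partial B_N(p,r_0)$. It lies in the intrinsic ball $B_M(p,1)$.
\item[(D2)] If $p,p'\in M\setminus M_0$, $|A|(p)>C_0$ and
${\rm dist}_N(p,p')<\varepsilon_0$, then $p'\in D(p)$.
\item[(D3)] Let $p_j\in M\setminus M_0$ and $s_j\to0$, with
$s_j|A|(p_j)\to\infty$. Dilate $D(p_j)$ by $1/s_j$ in normal coordinates at
$p_j$. A subsequence converges to a foliation of $\rr^3$ by parallel planes,
with locally bounded curvature, away from a Lipschitz curve that meets each
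plane exactly once.
\end{itemize}
Property (D1) is the chord-arc bound \cite[Theorem 13]{MR1}. Property (D2)
follows from (D1) and the one-sided curvature estimate in the form
\cite[Corollary 0.4]{CM4}: an embedded minimal disk spanning a small ball has
bounded curvature near the center if a disjoint minimal surface spanning the
ball also comes close to the center. (If $p'\notin D(p)$, the component of
$D(p')\cap B_N(p,r_0/2)$ through $p'$ is such a surface.) Property (D3) is
\cite[Theorem 0.1]{CM4}. For the use of these results in homogeneously
regular three-manifolds, see \cite{MR1,MPR3}.

We need two further results.
\begin{itemize}
\item[(S)] Every two-sided cover of a limit leaf of a minimal lamination is
stable (Meeks, P\'erez and Ros \cite{MPR1,MPR2}).
\item[(G)] A complete minimal surface in $N$ on which $\nu$ never vanishes is
a vertical graph over a domain of $\hh$ (Manzano and Rodr\'\i guez
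\cite{MaR}).
\end{itemize}

\subsection{The injectivity radius of an annular end}

For embedded surfaces without boundary the next lemma is known
\cite{MR1,MP}. We give a proof that allows a boundary. The barrier at the end
is the one used in \cite{HMR} to exclude compact curves in a cusp.

\begin{lemma}\label{lem:inj}
A complete minimal surface in $N$ with compact boundary and finite topology
has positive injectivity radius.
\end{lemma}

\begin{proof}
Let $d$ be the distance to a point of $\hh$, and let $f(d)=\cosh(\lambda d)$
with $\lambda=1+|\tau|$. By \eqref{eq:dist}, on any minimal surface
\[
\Delta f(d)\geq(f''-|\tau|f')\bigl(\la\eta,Y\ra^2+\nu^2\bigr)
+f'\coth d\,\bigl(1-\la\eta,Y\ra^2\bigr)\geq1 .
\]
So a compact minimal surface $\Sigma$ whose boundary projects into a disk of
radius $s$ satisfies
\begin{equation}\label{eq:iso}
{\rm Area}(\Sigma)\leq\lambda\sinh(\lambda s)\,{\rm Length}(\partial\Sigma).
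\end{equation}

Suppose that the injectivity radius tends to zero along a divergent sequence
in an annular end $E$. Since $K\leq\tau^2$, there are divergent simple
geodesic loops $\gamma_k\subset E$, with at most one corner, whose lengths
tend to zero. A disk bounded by $\gamma_k$ would have small area by
\eqref{eq:iso}, and $\int K\geq\pi$ by Gauss--Bonnet. This is impossible for
large $k$. Hence $\gamma_k\cup\partial E$ bounds a compact annulus $E_k$, and
these annuli exhaust $E$. If $\pi(\gamma_k)$ stays bounded along a
subsequence, then $E$ has finite area by \eqref{eq:iso}. But by the
monotonicity formula for intrinsic balls, $E$ has infinite area \cite{F}.

So $\pi(\gamma_k)$ diverges. Let $\sigma_k$ be a geodesic segment from
$\pi(\partial E)$ to $\pi(\gamma_k)$. Near the midpoint of $\sigma_k$, the
convex hull of $\pi(\partial E_k)$ is within distance $o(1)$ of $\sigma_k$.
Center at this midpoint a regular geodesic quadrilateral $Q_k$ of fixed size,
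with two opposite sides orthogonal to $\sigma_k$. There is a minimal graph
$t=g$ over $Q_k$ with values $+\infty$ on these sides and $-\infty$ on the
other two \cite{NR,Y}. For large $k$, the set $\pi(E_k)$ crosses $Q_k$ and
misses the latter two sides, and $\pi(\partial E_k)$ misses $\overline{Q_k}$.
Thus $t-g\circ\pi$ has an interior maximum on $E_k\cap\pi^{-1}(Q_k)$. By the
maximum principle the compact surface $E_k$ contains a vertical translate of
the whole graph, which is absurd.
\end{proof}

\section{Characterization}

We first prove Theorem~\ref{th:main}. By Lemma~\ref{lem:inj} we may assume
that $M$ has positive injectivity radius. Let $\LL\subset N$ be the closed
set of limits of sequences that diverge in $M$. Then
$\overline M=M\cup\LL$, and $M$ is proper exactly when $\LL=\emptyset$. Fix a
closed ideal polygon $\Omega_0\subset\hh$ whose finitely many vertices
include $\Lambda(M)$, and whose interior contains the origin and
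$\pi(\partial M)$.

\begin{claim}\label{cl:lam}
The curvature of $M$ is bounded in each compact subset of $N$. The set $\LL$
is a minimal lamination with complete leaves, whose two-sided covers are
stable. Moreover $\pi(\overline M)\subset\Omega_0$.
\end{claim}

\begin{proof}
If the first assertion failed, there would be points of $M$ converging in
$N$, at mutual intrinsic distances greater than $1$, at which $|A|\to\infty$.
This contradicts (D1) and (D2). It follows that each point of $\LL$ lies in a
minimal disk contained in $\LL$, of locally uniform size, which is a smooth
limit of disks in $M$. Since $M$ is embedded, these limit disks cross neither
each other nor $M$. So $\LL$ is a lamination with complete leaves, and either
$M\subset\LL$ or $\LL$ misses the interior of $M$. In the second case,
removing a collar of $\partial M$, we may assume that
$\LL\cap M=\emptyset$. In both cases $\overline M$ is a lamination near
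$\LL$, and the leaves of $\LL$ are limit leaves. Hence (S) applies.

Suppose that $\pi(M)\not\subset\Omega_0$. There is a closed half-plane $H$,
disjoint from $\Omega_0$ also at infinity, whose interior meets $\pi(M)$. The
set $\pi(\overline M)\cap H$ is bounded. Let $d$ be the distance to
$\partial H$, and let $d_0>0$ be its maximum on the closure of this set. For
small $\varepsilon>0$, the function $d-\varepsilon\sqrt{1+t^2}$ attains its
maximum on $\overline M\cap\pi^{-1}(H)$ at a point where $d\geq d_0/2$. This
point is interior to a minimal disk in $\overline M$. There we have
$|\nabla d|\leq C\varepsilon$ and $\Delta d\leq C\varepsilon$. But then
\eqref{eq:dist} gives $\Delta d\geq\tanh(d_0/2)-C\varepsilon$, a
contradiction for small $\varepsilon$.
\end{proof}

We now describe the limits of $M$ at infinity. Let $p_k\in\overline M$
diverge in $N$. After passing to a subsequence, either $\pi(p_k)$ converges
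in $\hh$, or it converges to a vertex of $\Omega_0$. In the first case let
$\phi_k$ be the vertical translation by $-t(p_k)$. In the second, let
$\phi_k$ be a fiber-preserving isometry taking $p_k$ to a fixed point. For a
further subsequence, $\phi_k(\overline M)$ converges, in the local Hausdorff
sense, to a closed set $F$. In the first case
$\pi(F)\subset C^+(M)\cup C^-(M)\subset\Omega_0$. In the second, the images of
$\Omega_0$ converge to a single geodesic, which contains $\pi(F)$. A complete
geodesic in $\Omega_0$ joins two vertices, so in both cases
\begin{equation}\label{eq:thin}
\pi(F)\text{ is nowhere dense and contains only finitely many complete
geodesics.}
\end{equation}
In particular, $\nu\equiv0$ on any minimal surface contained in $F$.

\begin{claim}\label{cl:curv}
The second fundamental form of $M$ is bounded.
\end{claim}

\begin{proof}
Otherwise $|A|(p_k)\to\infty$ for a sequence $p_k\in M$, which diverges in
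$N$ by Claim~\ref{cl:lam}. Let $M_k=\phi_k(M)$ and $F$ be as above. Passing
to a subsequence, we obtain a nonempty closed set $S\subset F$ such that the
curvature of $M_k$ blows up at each point of $S$ along the whole sequence,
and is locally bounded in $N\setminus S$. Then $F\setminus S$ is a minimal
lamination of $N\setminus S$, and its leaves are open subsets of vertical
planes.

Let $x\in S$ and $s_j\to0$, and dilate by $1/s_j$ in normal coordinates at
$x$. We assert that, for a subsequence, there are a foliation $\mathcal F$ of
$\rr^3$ by parallel planes and a Lipschitz curve $\Gamma$, meeting each plane
exactly once, such that:
\begin{itemize}
\item[(a)] the dilations of $F$ converge to $\rr^3$;
\item[(b)] the dilations of $S$ accumulate only on $\Gamma$, so that
$0\in\Gamma$;
\item[(c)] away from $\Gamma$, the tangent planes to the dilations of $F$
converge to those of $\mathcal F$.
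\end{itemize}
To see this, choose $k=k(j)$ so large that the following hold for points of
$B_N(x,1)$. Each point of $M_k$ is within $s_j/j$ of $F$. Each point of $S$
is within $s_j/j$ of a point of $M_k$ where $|A|>j/s_j$. Each tangent plane
to $F$ at distance at least $s_j/j$ from $S$ is within $s_j/j$, in position
and direction, of a tangent plane to $M_k$. Let $y_j\in M_k$ be such a point
of large curvature next to $x$. By (D2), the part of $M_k$ in
$B_N(y_j,\varepsilon_0)$ lies in the single disk $D(y_j)$. Now (a), (b) and
(c) follow from (D3).

Next let $\Pi$ be a vertical plane containing a leaf of $F\setminus S$. We
show that $\Pi\subset F$. The union $U$ of the leaves contained in $\Pi$ is
open and closed in $\Pi\setminus S$. Let $U'$ be the interior of
$\overline U$ in $\Pi$, and suppose that $U'\neq\Pi$. Take an open round disk
in $U'$ with a boundary point $x\notin U'$. Then $x\in S$. The dilations of
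the disk at $x$ converge to a half-plane of $T_x\Pi$, and $U$ is dense in the
disk. By (c), $T_x\Pi$ is a plane of $\mathcal F$, whatever the scales $s_j$.
Hence $\Gamma\cap T_x\Pi=\{0\}$. If points $x_j\neq x$ of $S\cap\Pi$
converged to $x$, the choice $s_j={\rm dist}_N(x,x_j)$ and (b) would give a
unit vector in $\Gamma\cap T_x\Pi$. So a punctured disk about $x$ in $\Pi$
misses $S$. It is connected and meets $U$, so it lies in $U$. Thus $x\in U'$,
a contradiction. We conclude that $\Pi=\overline U\subset F$.

By \eqref{eq:thin}, $F\setminus S$ is therefore contained in finitely many
vertical planes. At a point of $S$, this is incompatible with (a) and (b).
\end{proof}

The leaves of $\LL$ satisfy the same curvature bound. From now on $\Sigma$
denotes $M$, a leaf of $\LL$, or the two-sided cover of a leaf, with its
intrinsic topology. Away from $\partial M$ all derivatives of $A$ are
bounded, and intrinsic balls of any fixed radius have area bounded above and
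below. Set
\[
\rho=\sqrt{r^2+t^2},\qquad Z=\frac{r\,\partial_r+t\,\xi}{\rho}.
\]
The function $\rho$ is proper on $N$. On $\{\rho\geq1\}$ it has bounded
gradient and Hessian, and $|Z|=1$, $Z(\rho)=1$.

\begin{claim}\label{cl:vert}
Uniformly on $\overline M$, we have $|\nu|+|\nabla\nu|\to0$ and $q\to-1$ as
$\rho\to\infty$, and $\la\eta,\partial_r\ra\to0$ as $r\to\infty$.
\end{claim}

\begin{proof}
Let $p_k\in\overline M$ diverge in $N$. By Claim~\ref{cl:curv}, the images
under $\phi_k$ of small intrinsic disks about $p_k$ subconverge smoothly to a
minimal disk in $F$, which lies in a vertical plane. This proves the first
assertion. If $r(p_k)\to\infty$, that plane lies over the geodesic to which
the images of $\Omega_0$ converge. The segment from the origin to $\pi(p_k)$
lies in $\Omega_0$, so $d\phi_k(\partial_r)$ becomes tangent to the plane.
\end{proof}

In particular $\la Z,\eta\ra\to0$ as $\rho\to\infty$. Fix $R>2$ such that
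$\partial M\subset\{\rho<R-1\}$ and
\begin{equation}\label{eq:R}
q\leq-\tfrac12,\qquad\nu^2\leq\tfrac12,\qquad
|\nabla\rho|\geq\la Z,\nabla\rho\ra\geq\tfrac12
\qquad\text{on }\overline M\cap\{\rho\geq R-1\}.
\end{equation}
Let $\KK=\{\rho\leq R\}$, and let $\Sigma_\KK$ be the part of $\Sigma$ lying
over $\KK$. The flow of $-\nabla\rho/|\nabla\rho|^2$ has speed at most $2$ on
$\{\rho\geq R-1\}$, and $\Sigma$ is complete. Hence $\Sigma$ has points with
$\rho\leq R-1$, and $\Sigma_\KK$ is a deformation retract of $\Sigma$. In
particular, \emph{$\Sigma_\KK$ is connected}. Following the same flow for a
length at most $1/2$, we also get a constant $c>0$ with
\begin{equation}\label{eq:area}
{\rm Area}\bigl(B_\Sigma(p,1)\cap\Sigma_\KK\bigr)\geq c
\qquad\text{for all }p\in\Sigma_\KK .
\end{equation}

\begin{claim}\label{cl:ftc}
If $\Sigma_\KK$ is compact, then $\Sigma$ is proper, has finite topology, and
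$\int_\Sigma(|\nu|+|K|)<\infty$.
\end{claim}

\begin{proof}
The flow shows that $\Sigma$ is proper, and that it is the union of
$\Sigma_\KK$ and finitely many annuli. Since $\xi$ is a Killing field,
\[
{\rm div}_\Sigma Z=\frac r\rho\,\Delta r+O(1/\rho).
\]
This tends to $0$ as $\rho\to\infty$, by \eqref{eq:dist} and
Claim~\ref{cl:vert}, because
$1-\la\eta,Y\ra^2=\nu^2+\la\eta,\partial_r\ra^2$. Let $V(s)$ be the area of
$\Sigma\cap\{\rho\leq s\}$. For $s>R$, by \eqref{eq:R} and the coarea
formula, the flux of $Z$ across $\Sigma\cap\{\rho=s\}$ is at least
$cV'(s)$. The divergence theorem then gives
$V'\leq\varepsilon V+C_\varepsilon$ for every $\varepsilon>0$. So $V$ grows
subexponentially.

Outside $\KK$ we have $\Delta|\nu|\geq|\nu|/2$ in the sense of distributions.
Let $\chi$ be a smooth cutoff, equal to $0$ for $\rho\leq R$ and to $1$ for
$\rho\geq R+1$. By the growth of $V$, we may test this inequality with
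$\psi=\chi e^{-\varepsilon\rho}$. Since
$|\Delta e^{-\varepsilon\rho}|\leq C\varepsilon e^{-\varepsilon\rho}$ for
$\varepsilon\leq1$, we get
\[
\tfrac12\int_\Sigma|\nu|\psi\leq\int_\Sigma|\nu|\Delta\psi
\leq C+C\varepsilon\int_\Sigma|\nu|\psi ,
\]
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ shows that
$|\nu|$ is integrable. Interior estimates for $\JJ\nu=0$ give
$|\nabla\nu|(p)\leq C\int_{B_\Sigma(p,1)}|\nu|$ far from the boundary, so
$|\nabla\nu|$ is integrable too.

Finally, $A$ is trace free, so $|A\xi^\top|^2=-\det A\,|\xi^\top|^2$. Outside
$\KK$ we have $|\xi^\top|^2\geq1/2$, and \eqref{eq:gauss} gives
$|\det A+\tau^2|\leq C|\nabla\nu|$. Hence $|K|\leq C(|\nabla\nu|+\nu^2)$
there.
\end{proof}

It remains to prove that $\LL$ is empty. The following claim is the main
step.

\begin{claim}\label{cl:key}
If $\LL\neq\emptyset$, then $\LL$ has a leaf on which $\nu$ vanishes either
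everywhere or nowhere.
\end{claim}

\begin{proof}
Suppose not. Then $\JJ|\nu|$ is a nonzero nonnegative measure on each leaf.
So each leaf contains a small disk supporting a smooth function
$0\leq\varphi\leq1$ with $\int|\nu|\JJ\varphi>0$. Any point $x$ of the leaf
can be joined to this disk by a path. The path, the disk and $\varphi$ lift
to the leaves passing close to $x$. Since $\LL\cap\KK$ is compact, there are
constants $\ell,c_0,C>0$ with the following property. If $\Sigma$ is a leaf
or its two-sided cover and $p\in\Sigma_\KK$, there is a smooth function
$\varphi$ with compact support in $B_\Sigma(p,\ell)$ such that
\begin{equation}\label{eq:coer}
0\leq\varphi\leq1,\qquad|\JJ\varphi|\leq C,\qquad
\int_\Sigma|\nu|\,\JJ\varphi\geq c_0 .
\end{equation}

\smallskip\noindent
\emph{Step 1: the distance to the next leaf.}
Let $\Omega\supset\Omega_0$ be the open ideal polygon obtained by adding a
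vertex between each two consecutive vertices of $\Omega_0$. Let $\LL'$ be the
union of $\LL$ and the vertical planes over the sides of $\Omega$. It is a
lamination with bounded curvature. Take a point
$x\in\pi^{-1}(\Omega)\setminus\LL$ close enough to $\LL$ that a point $p_0$
of $\LL'$ nearest to $x$ lies in $\LL$. Let $\Sigma$ be the leaf through
$p_0$, or its two-sided double cover if it is one-sided. Choose $\eta$ on
$\Sigma$ so that it points towards $x$ at $p_0$. For a small $\delta>0$
define
\[
u(p)=\inf\bigl(\{\delta\}\cup\{s>0:\exp_p(s\eta)\in\LL'\}\bigr),
\qquad p\in\Sigma .
\]

The leaves have bounded curvature and do not cross. So a leaf that meets the
normal segment at $p$ at a sufficiently small distance $s>0$ is a normal
graph over any prescribed ball about $p$ in the universal cover of $\Sigma$.
The graph function is positive. By the Harnack inequality and Schauder
estimates, it is comparable to $s$ and its $C^2$ norm is $O(s)$. Distinct
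graphs are ordered. It follows that $\{u=0\}$ is open and closed, hence
empty, since $u(p_0)>0$. It also follows that $u$ is continuous, and that on
$\{u<\delta\}$ it is locally one of these graph functions. The minimal graph
equation over $\Sigma$ has linearization $\JJ$. Therefore
\begin{equation}\label{eq:u}
|\nabla u|\leq C_1u,\qquad|\JJ u|\leq C_1u^2\qquad\text{on }\{u<\delta\},
\end{equation}
where $C_1$ does not change when $\delta$ is decreased. We take
$\delta\leq1/(8C_1)$. By \eqref{eq:u}, the values of $u$ on a ball of fixed
radius are uniformly comparable.

The map $(p,s)\mapsto\exp_p(s\eta)$, defined for $0<s<u(p)$, takes values in
$\pi^{-1}(\Omega)\setminus\LL'$. For small $\delta$ its Jacobian is at least
$1/2$ and it is at most two-to-one. Indeed, a point of the image is adjacent
to at most two local sheets of $\LL'$, and $p$ is the foot of the
perpendicular on one of them. As $\Omega$ has finite area,
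\begin{equation}\label{eq:vol}
\int_{\Sigma\cap\{|t|\leq T\}}u\leq CT\qquad\text{for }T\geq1 .
\end{equation}
In particular the function
\[
m(a)=\int_{\Sigma_\KK\cap\{u\leq a\}}u
\]
is finite.

\smallskip\noindent
\emph{Step 2: $m(a)\geq ca$ for all small $a>0$.}
Suppose first that $\Sigma_\KK$ is compact. Then $\nu\in L^2(\Sigma)$ by
Claim~\ref{cl:ftc}. The form $Q(f)=\int(|\nabla f|^2-qf^2)$ is nonnegative by
Claim~\ref{cl:lam}. For the usual cutoffs $\chi_k\to1$ we have
\[
Q(\chi_k|\nu|)=Q(\chi_k\nu)=\int_\Sigma\nu^2|\nabla\chi_k|^2\to0 .
\]
The Cauchy--Schwarz inequality for $Q$ now gives $\JJ|\nu|=0$, contrary to
\eqref{eq:coer}.

So $\Sigma_\KK$ is not compact, and by \eqref{eq:area} it has infinite area.
By \eqref{eq:vol}, the infimum of $u$ on $\Sigma_\KK$ is $0$. As $\Sigma_\KK$
is connected, $u$ takes every small positive value on it. Thus for each small
$a$ there is a unit ball centered in $\Sigma_\KK$ on which
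$a/C\leq u\leq a$. Now \eqref{eq:area} gives $m(a)\geq ca$.

\smallskip\noindent
\emph{Step 3: comparison with the angle function.}
On $\{u<\delta\}$ put $v=u-4C_1u^2$, so that $u/2\leq v\leq u$. We have
\[
\JJ(u^2)=2u\,\JJ u+2|\nabla u|^2-qu^2 .
\]
Outside $\KK$ this is at least $u^2/4$, by \eqref{eq:R} and \eqref{eq:u}.
Hence
\begin{equation}\label{eq:v}
|\nabla v|\leq Cu,\qquad|\JJ v|\leq Cu^2,\qquad
\JJ v\leq0\ \text{ outside }\KK .
\end{equation}
For $0<a<\delta/4$ let
\[
G=\{u<\delta,\ v<a|\nu|\},\qquad w=(a|\nu|-v)\,\mathbf 1_G .
\]
On $G$ we have $u<2a<\delta/2$, so $w$ is Lipschitz on $\Sigma$. On
$\{u<\delta\}$ we have $w=(a\nu-v)_++(-a\nu-v)_+$. Since $\JJ\nu=0$, Kato's
inequality shows that
\[
\mu=\JJ w+\mathbf 1_G\,\JJ v
\]
is a nonnegative measure, supported in $\overline G$. For a Lipschitz
function $\chi\geq0$ with compact support, Green's formula gives
\begin{equation}\label{eq:green}
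\int\chi v\,d\mu=\int_G\chi\,(v+w)\,\JJ v
+\int_G\la\nabla\chi,\,w\nabla v-v\nabla w\ra .
\end{equation}
On $G$ we have $v+w=a|\nu|$ and
$w\nabla v-v\nabla w=a(|\nu|\nabla v-v\nabla|\nu|)$. By \eqref{eq:v}, the
first integral on the right is at most $Ca^2m(2a)$ when $\chi\leq1$. The
second is at most
\[
Ca\int_\Sigma|\nabla\chi|\,u\,(|\nu|+|\nabla\nu|).
\]
Let $\beta$ be a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and take
$\chi=\beta({\rm dist}_\Sigma(p_0,\cdot)/k)\,\beta(|t|/T)$. By
\eqref{eq:vol}, as $k\to\infty$ the last expression has upper limit at most
$Ca\sup_{|t|\geq T}(|\nu|+|\nabla\nu|)$. This tends to $0$ as $T\to\infty$ by
Claim~\ref{cl:vert}. We conclude that
\begin{equation}\label{eq:upper}
\int v\,d\mu\leq Ca^2\,m(2a).
\end{equation}

We now bound the same integral from below. Let $\vartheta\in(0,1)$ be small,
and let $p\in\Sigma_\KK$ satisfy $u(p)\leq\vartheta a$. On $B_\Sigma(p,\ell)$
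we have $u\leq C\vartheta a<\delta$, and so
$\bigl|w-a|\nu|\bigr|\leq v\leq C\vartheta a$. With $\varphi$ as in
\eqref{eq:coer},
\[
\mu\bigl(B_\Sigma(p,\ell)\bigr)\geq\int_\Sigma w\,\JJ\varphi
+\int_G\varphi\,\JJ v\geq c_0a-C\vartheta a .
\]
Fix $\vartheta$, independently of $a$ and $p$, so that the right side is at
least $c_0a/2$. Since $v\geq u(p)/C$ on the ball,
\[
\int_{B_\Sigma(p,\ell)}v\,d\mu\geq c\,a\,u(p).
\]
Integrate this over all such $p$. Balls of radius $\ell$ have bounded area,
so Fubini's theorem gives $c\,a\,m(\vartheta a)\leq\int v\,d\mu$. Together
with \eqref{eq:upper}, this yields
\[
m(\vartheta a)\leq Ca\,m(2a)\qquad\text{for all small }a .
\]
Put $\sigma=\vartheta/2$. For all small $b$ we obtain
$m(\sigma b)\leq\sigma^2m(b)$, and hence $m(\sigma^kb)\leq\sigma^{2k}m(b)$ for
every $k$. This contradicts Step~2, which gives $m(\sigma^kb)\geq c\sigma^kb$.
\end{proof}

\begin{claim}\label{cl:empty}
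The lamination $\LL$ is empty.
\end{claim}

\begin{proof}
Suppose not. We first find a leaf that is proper and simply connected. If
some leaf is a vertical plane, we take it. Otherwise, by Claim~\ref{cl:key}
and (G), some leaf $L$ is a graph over a domain $O\subset\Omega_0$, and we
orient it so that $\nu>0$. Let $z\in\partial O$, and let $x_k\in L$ satisfy
$\pi(x_k)\to z$. Then $\nu(x_k)\to0$, since otherwise the curvature bound
would give $z\in O$. Translate $L$ vertically so that $x_k$ has height $0$. A
subsequence converges to a complete surface on which $\nu\geq0$ and $\nu$ has
a zero. This surface is a vertical plane $\pi^{-1}(\gamma)$, with
$z\in\gamma$. The geodesic $\gamma$ misses $O$, because $\nu$ is continuous
and positive on the graph. So $\partial O$ is a union of complete geodesics,
and $O$ is simply connected. Moreover $|t(x_k)|\to\infty$, since otherwise a
vertical plane would be a leaf of $\LL$. Hence $L$ is proper.

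Let then $L$ be a proper, simply connected leaf. The set
$L'=L\cap\{\rho\leq R+1\}$ is a deformation retract of $L$, so it is a
compact disk. Choose $x\in L$ with $\rho(x)<R$, and a sequence $p_k$ that
diverges in $M$ and converges to $x$ in $N$. By Claim~\ref{cl:curv}, and
because $L'$ is compact and simply connected, for large $k$ the surface $M$
contains a normal graph $L_k$ over all of $L'$ passing through $p_k$. These
graphs converge to $L'$, so $\partial L_k$ lies outside $\KK$ for large $k$.
Then $L_k\cap\KK$ is a nonempty, compact and open subset of the connected set
$M_\KK$. Hence $M_\KK$ is compact. But it contains $p_k$ for all large $k$,
and this sequence diverges in $M$, a contradiction.
\end{proof}

By Claim~\ref{cl:empty}, $M$ is proper, so $M_\KK$ is compact.
Claim~\ref{cl:ftc} shows that $M$ has finite topology and finite total
curvature. This proves Theorem~\ref{th:main}.

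\begin{proof}[Proof of Theorem~\ref{th:char}]
The implication $1\Rightarrow2$ is proved in \cite{HR,HNST}, and
$2\Rightarrow3$ is immediate. Lemma~\ref{lem:inj} gives $3\Rightarrow4$, and
Theorem~\ref{th:main} gives $4\Rightarrow1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:ends} and~\ref{cor:unique}]
In both statements, each embedded end is a complete annulus with compact
boundary that is thin at infinity. By Theorem~\ref{th:main} it is proper and
has finite total curvature. Corollary~\ref{cor:ends} follows by applying
Theorem~\ref{th:hmr} to the remaining ends. In Corollary~\ref{cor:unique} the
surface is now known to be proper, and for proper surfaces the two assertions
are Theorems~5 and~7 of \cite{HMR}.
\end{proof}

\end{document}
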